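\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\RP}{\mathbf{RP}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Polynomial orbits of commuting homeomorphisms in minimal systems}
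\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Z^k$ act minimally on a compact metric space $X$ and let $p_1,\dots,p_d:\Z^r\to\Z^k$ be arbitrary polynomial maps. We prove that the orbit $\{(T_{p_1(n)}x,\dots,T_{p_d(n)}x):n\in\Z^r\}$ is dense in $X^d$ for a residual set of $x$ if and only if the differences $T_{p_i(n)-p_j(n)}$, $i\ne j$, and the product $T_{p_1(n)}\times\dots\times T_{p_d(n)}$ are transitive. This solves the polynomial joint transitivity problem of Donoso, Koutsogiannis and Sun, proves a conjecture of \'Alvarez, and extends Qiu's density theorem to commuting totally minimal homeomorphisms. The main step is a characteristic factor theorem with no restriction on degrees or leading coefficients.

We also show that in a totally minimal $\Z$-system, a generic polynomial orbit has the same closure along the primes as along the integers.
\end{abstract}

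\maketitle

\section{Introduction}

We begin with the history of the problems, then state our results and describe how they are proved.

\subsection{Density problems}\

Throughout, $G=\Z^k$. A \emph{$G$-system} is a compact metric space $X$ with an action of $G$ by homeomorphisms $T_g$. A \emph{polynomial map} $\Z^r\to G$ is a map given by polynomials with rational coefficients. A family $(S_n)$ of homeomorphisms is \emph{transitive} if for all non-empty open $U,V$ there is $n$ with $U\cap S_n^{-1}V\ne\emptyset$. Families $(S_{1,n}),\dots,(S_{d,n})$ are \emph{jointly transitive} if $\{(S_{1,n}x,\dots,S_{d,n}x)\}_n$ is dense in $X^d$ for all $x$ in a dense $G_\delta$ set. Integer-valued polynomials are \emph{independent} if no non-trivial integer combination of them is constant.

Joint transitivity is the topological form of joint ergodicity, for which see \cite{BB,FKr,FKu,FKu2}. It was first established under weak mixing assumptions, by Glasner \cite{Gl} and by Huang, Shao and Ye \cite{HSY19}. For a single transformation, Qiu removed these assumptions.

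\begin{theorem}[{\cite[Theorem A]{Qiu}}]\label{qiu}
If $(X,T)$ is totally minimal and $p_1,\dots,p_d$ are independent, then $(T^{p_1(n)}),\dots,(T^{p_d(n)})$ are jointly transitive.
\end{theorem}

For commuting transformations, Donoso, Koutsogiannis and Sun \cite{DKS} characterized joint transitivity of linear iterates, and asked in their Problem 1.8 for a characterization for polynomial iterates. The closest result to ours is due to \'Alvarez \cite{Al}. He treated $(T_1^{p_1(n)}),\dots,(T_d^{p_d(n)})$ when the $T_j$ are transitive and the $p_j$ have distinct degrees, and conjectured that pairwise independence of the $p_j$ is enough.

We settle the problem for all polynomial maps. For such a map $p$, put
\[
G(p)=G\cap\operatorname{span}_\Q\{p(n)-p(n'):n,n'\in\Z^r\}.
\]

\begin{Maintheorem}\label{thmA}
Let $X$ be a minimal $G$-system, let $p_1,\dots,p_d:\Z^r\to G$ be polynomial maps, and put $p_0=0$. The following are equivalent.
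\begin{enumerate}
\item $(T_{p_1(n)}),\dots,(T_{p_d(n)})$ are jointly transitive.
\item $(T_{p_i(n)-p_j(n)})$ is transitive on $X$ for $1\le i<j\le d$, and $(T_{p_1(n)}\times\dots\times T_{p_d(n)})$ is transitive on $X^d$.
\item $G(p_i-p_j)$ acts transitively on $X$ for $0\le i<j\le d$, and \textup{(1)} holds on the maximal equicontinuous factor of $X$.
\end{enumerate}
\end{Maintheorem}

\begin{cor}\label{corA}
Let $X$ be a minimal $G$-system, let $T_1,\dots,T_d$ be transitive elements of the action, and let $p_1,\dots,p_d$ be non-constant integer-valued polynomials.
\begin{enumerate}
\item If the $p_j$ are pairwise independent, then $(T_1^{p_1(n)}),\dots,(T_d^{p_d(n)})$ are jointly transitive if and only if $(T_1^{p_1(n)}\times\dots\times T_d^{p_d(n)})$ is transitive.
\item If the $p_j$ are independent and all non-zero powers of each $T_j$ are transitive, then $(T_1^{p_1(n)}),\dots,(T_d^{p_d(n)})$ are jointly transitive.
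\end{enumerate}
\end{cor}

Part (1) is the conjecture of \'Alvarez. Part (2) applies to any commuting totally minimal homeomorphisms, and gives Theorem \ref{qiu} when they are all equal.

\subsection{Topological characteristic factors}\

Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} proved that the maximal $\infty$-step pro-nilfactor $X_\infty$ of a minimal $\Z$-system is characteristic along arithmetic progressions, and Qiu \cite[Theorem B]{Qiu} extended this to polynomials. For refinements see \cite{YY,GKLMRR,Ko}, and for product systems see \cite{WY}. For commuting transformations, \cite{Al} covers families that satisfy certain degree conditions. We need no such conditions.

\begin{Maintheorem}\label{thmB}
Let $X$ be a minimal $G$-system and $\pi:X\to X_\infty$ the factor map. Let $p_0,\dots,p_d:\Z^r\to G$ be polynomial maps such that $G(p_i-p_j)$ acts transitively on $X$ whenever $i\ne j$. Then for all open sets $V_0,\dots,V_d\subset X$,
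\[
\bigcap_{j=0}^dT_{-p_j(m)}\inte\pi(V_j)\ne\emptyset\text{ for some }m
\quad\Longrightarrow\quad
\bigcap_{j=0}^dT_{-p_j(n)}V_j\ne\emptyset\text{ for some }n.
\]
\end{Maintheorem}

For $k=r=1$ this is Qiu's theorem, in the form given in \cite{GKLMRR}. When $X_\infty$ is a point, the transitivity hypothesis is also necessary. Theorem \ref{strong} below gives a characteristic factor without any transitivity hypothesis. We do not show that a pro-nilfactor of finite step suffices, as Ye and Yu \cite{YY} did for $k=1$.

\subsection{Orbits along the primes}\

After posing the question that Theorem \ref{qiu} answers, the authors of \cite{GHSWY} asked whether polynomial times can be replaced by the primes. The answer is yes, and the two restrictions can be combined.

\begin{Maintheorem}\label{thmC}
Let $(X,T)$ be totally minimal and $p_1,\dots,p_d\in\Z[n]$. For all $x$ in a dense $G_\delta$ set,
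\[
\overline{\{(T^{p_1(q)}x,\dots,T^{p_d(q)}x):q\text{ prime}\}}
=\overline{\{(T^{p_1(n)}x,\dots,T^{p_d(n)}x):n\in\Z\}}.
\]
If the $p_j$ are independent, this set is $X^d$.
\end{Maintheorem}

If $X$ is infinite and $T^\ell$ is not minimal for some prime $\ell$, then no orbit $\{T^qx:q\text{ prime}\}$ is dense, so total minimality is needed. Theorem \ref{thmC} uses a theorem from the recent preprint of Ouyang, Qiu and Ye \cite{OQY}; Theorems \ref{thmA} and \ref{thmB} do not. We leave open the analogue of Theorem \ref{thmC} for commuting transformations.

\subsection{Strategy of the proofs}\

Theorem \ref{thmB} reduces Theorem \ref{thmA} to nilsystems. To prove Theorem \ref{thmB}, we work in the Boolean algebra of regular open sets, with joins in place of averages. A covering lemma (Lemma \ref{cover}) replaces the Cauchy--Schwarz inequality. It is a variant of the covering arguments of \cite{BL,HSY19,Qiu}, combined with a choice of a maximal pattern like the one in \cite[Section 2]{GKLMRR}.

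The difficulty with several transformations is that PET-induction produces directions in $G$ on which we have no hypothesis. We let it do so, and obtain a characteristic factor built from arbitrary cyclic subgroups. We then replace each unwanted subgroup by subgroups of larger rank, until only the groups $G(p_i-p_j)$ are left. This step is inspired by the seminorm smoothing of Frantzikinakis and Kuca \cite{FKu,FKu2}. It uses versions of the magic extensions of Host \cite{Ho} and of Donoso and Sun \cite{DS}, together with the minimality of a space that records all polynomial configurations at once. A refinement of that minimality gives Theorem \ref{thmC}.

\subsection{The organization of the paper}\

Section \ref{pre} collects the tools. Section \ref{secA} deduces Theorem \ref{thmA} from Theorem \ref{thmB}, which is proved in Section \ref{secB}. Section \ref{secC} treats the primes.

\section{Preliminaries}\label{pre}

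We write $\N_0=\{0,1,2,\dots\}$ and $\T=\mathbb R/\Z$.

\subsection{Pro-nilfactors and nilsystems}\

Let $X$ be a minimal $G$-system. A pair $(x,y)$ lies in $\RP^{[s]}$ if and only if, for all neighbourhoods $W$ of $x$ and $U$ of $y$, there are $g_1,\dots,g_{s+1}\in G$ with
\begin{equation}\label{rp}
U\cap\bigcap_{\epsilon\in\{0,1\}^{s+1}\setminus\{0\}}T_{-\epsilon\cdot g}W\ne\emptyset,
\qquad\text{where }\epsilon\cdot g=\sum_l\epsilon_lg_l .
\end{equation}
This is a closed invariant equivalence relation \cite{SY}, and $X/\RP^{[s]}$ is an inverse limit of minimal nilsystems \cite{HKM,GMV}. By definition $X_\infty=X/\RP^{[\infty]}$, where $\RP^{[\infty]}=\bigcap_s\RP^{[s]}$. Hence any finitely many non-empty open subsets of $X_\infty$ contain preimages of non-empty open subsets of one nilsystem factor.

The maximal equicontinuous factor of $X$ is a compact abelian group $Z$ with $T_gz=z+\alpha(g)$ for a homomorphism $\alpha$. The continuous eigenvalues of $X$ are the characters $\xi\circ\alpha$ with $\xi\in\widehat Z$.

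Let $Y=N/\Lambda$ be a connected nilmanifold and $N^o$ the identity component of $N$. The \emph{maximal factor torus} of $Y$ is $[N^o,N^o]\backslash Y$. The group $N$ acts on it by affine maps with unipotent linear parts.

\begin{theorem}[Leibman \cite{Le}]\label{leib}
Let $a:\Z^r\to N$ be polynomial and $y\in Y$. Then $\{a(n)y\}$ is dense in $Y$ if and only if its image is dense in the maximal factor torus.
\end{theorem}

\subsection{Regular open sets}\

A \emph{flow} $(X,\Gamma)$ will always mean a \emph{minimal} action of an arbitrary group on a compact Hausdorff space. An \emph{extension} $(X',\Gamma')\to(X,\Gamma)$ of flows is a continuous map that is equivariant with respect to a surjective homomorphism $\Gamma'\to\Gamma$. It is \emph{semi-open}: non-empty open sets have images with non-empty interior.

Let $\cB(X)$ be the complete Boolean algebra of regular open subsets of $X$. An open set represents the interior of its closure. Then $\wedge$ and $\bigvee$ are represented by intersection and union, and only the empty set represents $0$. In a flow, an \emph{algebra} is a $\Gamma$-invariant complete subalgebra $\cA\subset\cB(X)$. The \emph{projection} $V^\cA$ is the least element of $\cA$ above $V$. Projection commutes with joins and with $\Gamma$, and
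\[
(A\wedge V)^\cA=A\wedge V^\cA\qquad(A\in\cA).
\]
For a central subgroup $L\le\Gamma$, the $L$-invariant elements form an algebra $\cI(L)$, with projection $V^L=\bigvee_{g\in L}gV$.

A semi-open continuous surjection $\pi:X'\to X$ embeds $\cB(X)$ as a complete subalgebra of $\cB(X')$, and we identify $\cB(X)$ with its image. The projection to it is written $V^X$ and is represented by $\inte\pi(V)$. Conversely, the Stone space of an algebra $\cA$ is a flow $Y$ with $\cB(Y)=\cA$. It is a factor of the Stone space of $\cB(X)$.

\begin{lemma}\label{gen}
Let $\cA_0$ be an invariant Boolean subalgebra of $\cB(X)$, where $X$ is a flow. Every element of the algebra generated by $\cA_0$ is a join of elements of $\cA_0$.
\end{lemma}

\begin{proof}
For each $V\ne0$ there is a non-zero $A\in\cA_0$ such that every non-zero element of $\cA_0$ below $A$ meets $V$. Otherwise, below each non-zero element of $\cA_0$ there is another one that misses $V$, and the same holds for each translate of $V$. This is impossible, since finitely many translates of $V$ cover $X$.

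It suffices to show that joins of elements of $\cA_0$ are closed under complements. Let $S\subset\cA_0$, and let $S'$ consist of the elements of $\cA_0$ that miss $\bigvee S$. Suppose that $V=\neg(\bigvee S\vee\bigvee S')\ne0$, and take $A$ as above. For $B\in S\cup S'$ the element $A\wedge B$ misses $V$, so it is $0$. Hence $A\in S'$, and taking $B=A$ gives $A=0$, a contradiction.
\end{proof}

In particular, every element of $\cA_1\vee\dots\vee\cA_m$ is a join of elements $A_1\wedge\dots\wedge A_m$ with $A_i\in\cA_i$. Also, every element of the algebra generated by a directed family of algebras is a join of elements of its members.

\begin{lemma}\label{cover}
Let $(X,\Gamma)$ be a flow.
\begin{enumerate}
\item If $\emptyset\ne U\subset D$ are open, there is a finite non-empty $F\subset\Gamma$ with
\[
\emptyset\ne\bigcap_{\gamma\in F}\gamma D\subset\bigcup_{\gamma\in F}\gamma U.
\]
\item Let $A\le B$ in $\cB(X)$. If $\bigwedge_{\gamma\in F}\gamma B\ne0$ implies $\bigwedge_{\gamma\in F}\gamma A\ne0$ for every finite $F\subset\Gamma$, then $A=B$.
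\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a finite $F_0$ with $\bigcup_{\gamma\in F_0}\gamma U=X$. Let $F\subset F_0$ be maximal with $\bigcap_{\gamma\in F}\gamma D\ne\emptyset$. This intersection misses $\gamma U$ for every $\gamma\in F_0\setminus F$.

(2) If $A\ne B$, apply (1) to $D=B$ and $U=B\wedge\neg A$. The set $\bigcap_{\gamma\in F}\gamma A$ is contained in $\bigcup_{\gamma\in F}\gamma U$ and also disjoint from it, so it is empty.
\end{proof}

\subsection{Spaces of patterns}\

For a flow $(X,\Gamma)$, a set $J$ and a non-empty $E\subset\Gamma^J$, let
\[
X_E=\overline{\{(e_jx)_{j\in J}:e\in E,\ x\in X\}}\subset X^J .
\]
Write $V^{(j)}$ for the preimage of $V$ under the $j$-th coordinate. A \emph{cylinder} is a finite meet $C=\bigwedge_{j\in F}V_j^{(j)}$. It is non-zero if and only if $\bigwedge_{j\in F}e_j^{-1}V_j\ne0$ for some $e\in E$. It follows that the coordinate maps are semi-open, and that the projection of $C$ to the $i$-th coordinate is
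\begin{equation}\label{proj}
\bigvee_{e\in E}\ \bigwedge_{j\in F}e_ie_j^{-1}V_j .
\end{equation}
Every element of $\cB(X_E)$ is a join of cylinders. The next lemma goes back to Glasner \cite{Gl}.

\begin{lemma}\label{glasner}
If $E$ is a subgroup of $\Gamma^J$ whose elements have central entries, then $X_E$ is a flow under the action $(\gamma,e)(x_j)_j=(\gamma e_jx_j)_j$ of $\Gamma\times E$. Each coordinate map is an extension.
\end{lemma}

\begin{proof}
Let $\mathcal E$ and $\mathcal E'\subset\mathcal E^J$ be the enveloping semigroups of $(X,\Gamma)$ and $(X^J,\Gamma\times E)$. Take a minimal idempotent $u\in\mathcal E$ and put $\bar u=(u)_{j\in J}\in\mathcal E'$. There is a minimal idempotent $v\in\mathcal E'$ with $v\bar u=\bar uv=v$. Each $v_j$ is an idempotent with $v_ju=uv_j=v_j$, so $v_j=u$. Thus $\bar u$ is minimal. A diagonal point fixed by $\bar u$ therefore has minimal orbit closure, and this closure is $X_E$.
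\end{proof}

\section{Proof of Theorem \ref{thmA} assuming Theorem \ref{thmB}}\label{secA}

We first treat nilsystems. The reduction to affine maps follows \cite{FKr}.

\begin{lemma}\label{nil}
Let $Y$ be a minimal $G$-nilsystem with maximal equicontinuous factor $(Z,\alpha)$. Suppose that $\{(\alpha(p_j(n)))_{j=1}^d:n\in\Z^r\}$ is dense in $Z^d$. Then for all non-empty open $V_0,\dots,V_d\subset Y$ there is $n$ with $V_0\cap\bigcap_{j=1}^dT_{-p_j(n)}V_j\ne\emptyset$.
\end{lemma}

\begin{proof}
We may assume that each $V_j$ lies in one connected component of $Y$. Let $Y_0$ be the component containing $V_0$. Its stabilizer $G_0$ has finite index in $G$ and acts minimally on $Y_0$. The set of components is an equicontinuous factor, so there is $m$ with $T_{-p_j(m)}V_j\subset Y_0$ for $1\le j\le d$. Choose $Q\ge1$ so that each $q_j(n)=p_j(m+Qn)-p_j(m)$ has coefficients in $G_0$. It suffices to find $y\in Y_0$ such that $\{(T_{q_j(n)}y)_j\}$ is dense in $Y_0^d$, because some $G_0$-translate of $y$ lies in $V_0$.

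Suppose there is no such $y$, and let $\T^a$ be the maximal factor torus of $Y_0$. By Theorem \ref{leib} and Weyl's theorem, for each $z\in\T^a$ there are characters $\chi_j$, not all zero, such that
\[
\sum_j\chi_j(T_{q_j(n)}z)=\sum_j\chi_j(z)\qquad\text{for all }n.
\]
By Baire's theorem one tuple $(\chi_j)$ works on a non-empty open set. Both sides are affine in $z$, so it works for all $z$.

Consider the tuples $(f_j)$ of affine maps $\T^a\to\T$ for which $\sum_jf_j\circ T_{q_j(n)}$ does not depend on $n$. They are preserved by the operations $f_j\mapsto f_j\circ T_g-f_j$, $g\in G_0$. The linear parts of the $T_g$ commute and are unipotent, so every long enough composition of these operations is zero. Starting from $(\chi_j)$, we therefore reach such a tuple in which the $f_j$ are not all constant and $f_j\circ T_g=f_j+\lambda_j(g)$, for characters $\lambda_j$ of $G_0$. Then $\sum_j\lambda_j(q_j(n))=0$ for all $n$.

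Regard $f_j$ as a function on $Y_0$. Extend $\lambda_j$ to a character of $G$, and extend $f_j$ to $Y$ by $f_j(T_gy)=f_j(y)+\lambda_j(g)$. This shows that $\lambda_j=\xi_j\circ\alpha$ for some $\xi_j\in\widehat Z$. The polynomial $\sum_j\lambda_j(p_j(n))$ is constant modulo $1$ on $m+Q\Z^r$, so it takes finitely many values modulo $1$. By density, the character $(\xi_j)_j$ of $Z^d$ has finite order. Hence a non-zero multiple of each $f_j$ is invariant, and so constant. As $Y_0$ is connected, each $f_j$ is constant on $Y_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1)$\Rightarrow$(2). Transitivity of the differences is immediate. Let $U_j,V_j$ be non-empty open sets. By minimality there are $g_j\in G$ and a non-empty open $U$ with $T_{g_j}U\subset U_j$ for all $j$. Choose $x\in U$ and $n$ with $T_{p_j(n)}x\in T_{-g_j}V_j$ for all $j$. Then $T_{g_j}x\in U_j\cap T_{-p_j(n)}V_j$.

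(2)$\Rightarrow$(3). If $(T_{p(n)})$ is transitive, so is $(T_{p(n)-p(0)})$, and hence so is $G(p)$. By (2) this applies to $p=p_i-p_j$ for $0\le i<j\le d$. Transitivity of the product passes to the maximal equicontinuous factor $Z$. There it says that $\{(\alpha(p_j(n)))_j\}$ is dense in $Z^d$, which is (1) for $Z$.

(3)$\Rightarrow$(1). Let $V_0,\dots,V_d$ be non-empty and open. The sets $\inte\pi(V_j)$ contain preimages of non-empty open subsets of a nilsystem factor $Y$. The maximal equicontinuous factor of $Y$ is a factor of $Z$, so Lemma \ref{nil} applies to $Y$. By Theorem \ref{thmB}, $V_0$ meets the open set $\bigcup_n\bigcap_{j=1}^dT_{-p_j(n)}V_j$. This set is therefore dense. Intersecting over $V_1,\dots,V_d$ in a countable base gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Enlarge $G$ by new generators $e_1,\dots,e_d$ acting as $T_1,\dots,T_d$, and use the maps $p_je_j$. By pairwise independence, $G(p_ie_i)$ and $G(p_ie_i-p_je_j)$ contain $e_i$, so they act transitively. Part (1) follows from Theorem \ref{thmA}, since transitivity of the product gives the rest of condition (3).

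For (2), let $\xi_1,\dots,\xi_d\in\widehat Z$ be not all zero, and put $\theta_j=\xi_j(\alpha(e_j))$. If $\xi_j\ne0$ then $\theta_j$ is irrational, since otherwise a non-constant eigenfunction would be invariant under a power of $T_j$. By independence, $\sum_j\theta_jp_j$ has an irrational coefficient in positive degree. Weyl's theorem now gives density in $Z^d$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

A \emph{$G$-flow} is a flow $(X,\Gamma)$ with a homomorphism $g\mapsto T_g$ from $G$ to the centre of $\Gamma$. Let $\cP=G[n]$ be the group of polynomials in one variable with coefficients in $G$. Until the last subsection, all polynomials belong to $\cP$.

\subsection{PET-induction and the space of polynomial configurations}\

The \emph{weight} of a finite set $A\subset\cP$ is $w(A)=(w_1,w_2,\dots)$, where $w_e$ is the number of distinct leading coefficients of the members of $A$ of degree $e$. Two weights are compared at the largest index where they differ. This is a well-ordering. The following observation is the basis of Bergelson's PET-induction \cite{Be}.

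\begin{lemma}\label{weight}
Let $A'$ be a finite non-empty set of shifts $p(\cdot+h)$ of non-constant members $p$ of $A$. If $p_*\in A'$ has the least degree, then $w(A'-p_*)<w(A)$.
\end{lemma}

\begin{proof}
Shifts preserve leading terms. Subtracting $p_*$ does not change leading terms of degree greater than $\deg p_*$. In degree $\deg p_*$ it translates the leading coefficients and cancels one of them.
\end{proof}

For a $G$-flow $X$, put $\omega(n,x)=(T_{p(n)}x)_{p\in\cP}$ and
\[
\Omega(X)=\overline{\{\omega(n,x):n\in\Z,\ x\in X\}}\subset X^{\cP}.
\]
This is a space of patterns; related systems are studied in \cite{HSY23}. For $\gamma\in\Gamma$, $q\in\cP$ and $h\in\Z$, the map $\omega\mapsto(\gamma\,\omega_{p(\cdot+h)+q})_{p}$ sends $\omega(n,x)$ to $\omega(n+h,\gamma T_{q(n)}x)$. These maps define an action of $\Gamma\times(\cP\rtimes\Z)$ on $\Omega(X)$.

In this subsection, cylinders are treated as actual open sets. A cylinder $O=\bigcap_{p\in A}V_p^{(p)}$ is \emph{reduced} if $0\in A$ and the other members of $A$ are non-constant. Its weight is $w(A)$. Since $\omega_{p+g}=T_g\omega_p$ for $g\in G$, every cylinder has a reduced translate under $\cP$.

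\begin{lemma}\label{remove}
Let $O$ be a non-empty reduced cylinder with $A\ne\{0\}$. Put
\[
D_h=\bigcap_{p\in A\setminus\{0\}}T_{-p(h)}V_p,\qquad D=\bigcup_{h\in\Z}D_h .
\]
There is a finite non-empty $F\subset\Gamma$ with $\bigcap_{\gamma\in F}\gamma D\ne\emptyset$ and the following property. For any integers $h_\gamma$ with $\bigcap_{\gamma\in F}\gamma D_{h_\gamma}\ne\emptyset$, there are $q\in\cP$ and a non-empty reduced cylinder $O'$ of smaller weight such that
\[
\omega(n,x)\in O'\quad\Longrightarrow\quad\omega(n+h_\gamma,\gamma^{-1}T_{q(n)}x)\in O\ \text{ for some }\gamma\in F.
\]
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{cover}(1) with $U=V_0\cap D$. Let $p_*$ have the least degree among the polynomials $p(\cdot+h_\gamma)$, where $p\in A\setminus\{0\}$ and $\gamma\in F$. Put $q=-p_*$ and
\[
O'=\bigcap_{\gamma\in F}\ \bigcap_{p\in A\setminus\{0\}}(\gamma V_p)^{(p(\cdot+h_\gamma)-p_*)}.
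\]
Once the constant indices are merged, $O'$ is reduced, and it has smaller weight by Lemma \ref{weight}. Now $\omega(n,x)\in O'$ means that $x'=T_{q(n)}x$ lies in $\bigcap_{\gamma}\gamma D_{n+h_\gamma}$. So $O'\ne\emptyset$. Moreover, such an $x'$ lies in $\gamma V_0$ for some $\gamma\in F$, and then $\gamma^{-1}x'\in V_0\cap D_{n+h_\gamma}$.
\end{proof}

\begin{prop}\label{omega}
For each non-empty cylinder $O\subset\Omega(X)$ there are finitely many triples $(\gamma_i,q_i,h_i)\in\Gamma\times\cP\times\Z$ such that
\begin{equation}\label{pierce}
\text{for all $n$ and $x$ there is $i$ with }\ \omega(n+h_i,\gamma_iT_{q_i(n)}x)\in O.
\end{equation}
Consequently $\Omega(X)$ is minimal under $\Gamma\times(\cP\rtimes\Z)$.
\end{prop}

\begin{proof}
We may assume that $O$ is reduced, and we use induction on its weight. If $A=\{0\}$, minimality of $X$ gives \eqref{pierce} with all $q_i=0$ and $h_i=0$. Otherwise, combine Lemma \ref{remove} with triples for $O'$.

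Every non-empty open set contains the closure of a non-empty cylinder. By \eqref{pierce}, finitely many translates of that closure cover $\Omega(X)$. This proves minimality.
\end{proof}

For a finite family $(p_j,V_j)$ with $p_j\in\cP$ and $V_j\in\cB(X)$, define the \emph{return set} and the \emph{dual sets} by
\[
R=\Big\{n:\bigwedge_jT_{-p_j(n)}V_j\ne0\Big\},\qquad
D^i=\bigvee_{n\in\Z}\ \bigwedge_{j\ne i}T_{p_i(n)-p_j(n)}V_j .
\]
Neither changes if one polynomial is subtracted from all the $p_j$. By \eqref{pierce}, \emph{a non-empty return set is infinite}. Also, $R\ne\emptyset$ if and only if $V_i\wedge D^i\ne0$. Hence, for an algebra $\cA$,
\begin{equation}\label{control}
D^i\in\cA\iff
\begin{array}{l}\text{for every $V_i$, replacing $V_i$ by $V_i^\cA$}\\ \text{does not change whether $R$ is empty.}\end{array}
\end{equation}
For the implication from right to left, take $V_i=\neg D^i$.

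\subsection{Box algebras and a stronger result}\

Let $(X,\Gamma)$ be a flow and $\bL=(L_1,\dots,L_s)$ a tuple of central subgroups, $s\ge0$. Let $E$ be the group of maps $e:\N_0^s\to\Gamma$ of the form
\[
e_t=g_1(t_1)\cdots g_s(t_s),\qquad g_l:\N_0\to L_l,
\]
and let $E_0=\{e\in E:e_0=1\}$. We write $X_\bL$ for the flow $X_E$ of Lemma \ref{glasner}, and regard it as an extension of $X$ through the coordinate $0$. Let $\cN\subset\cB(X_\bL)$ be the algebra generated by the coordinates $t\ne0$.

The \emph{box algebra} $\cZ_\bL(X)$ is generated by the projections to $X$ of the cylinders that do not involve the coordinate $0$. By \eqref{proj}, these generators are
\begin{equation}\label{box}
\bigvee_{e\in E_0}\ \bigwedge_{t\in F}e_t^{-1}V_t,\qquad F\subset\N_0^s\setminus\{0\}\text{ finite}.
\end{equation}
The algebra $\cZ_\bL(X)$ does not depend on the order of the $L_l$, and it increases when $\bL$ is lengthened or $X$ is replaced by an extension with the same group. Moreover $\cZ_{(L)}(X)=\cI(L)$. Hence $\cI(L_1)\vee\dots\vee\cI(L_s)\subset\cZ_\bL(X)$.

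Let $L_l'\le E$ consist of the maps that equal some $g\in L_l$ where $t_l=0$, and equal $1$ elsewhere. These \emph{face groups} are central in $\Gamma\times E$, and the extension $X_\bL\to X$ maps $L_l'$ onto $L_l$.

\begin{lemma}\label{magic}
The following inclusions hold in $\cB(X_\bL)$.
\begin{enumerate}
\item $\cZ_\bL(X)\subset\cN\subset\cI(L_1')\vee\dots\vee\cI(L_s')$.
\item $\cZ_{(\bL,K)}(X)\subset\cN\vee\cI(K)$ for each central $K\le\Gamma$, acting diagonally on $X_\bL$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that $C^X=\bigvee_{e\in E_0}eC$ for every $C\in\cB(X_\bL)$. It suffices to check this for a cylinder. The points $(f_tx)_t$ with $f\in E_0$ are dense in $X_\bL$. Such a point lies in $\bigcup_{e\in E_0}eC$ exactly when $x$ lies in the open set given by \eqref{proj}, which proves the formula. So projection to $X$ maps every algebra of $X_\bL$ into itself.

(1) The first inclusion follows. For the second, a coordinate $t$ with $t_l\ne0$ is fixed by $L_l'$.

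(2) Consider a generator of $\cZ_{(\bL,K)}(X)$, formed from finitely many sets $V_{t,u}$ with $(t,u)\ne(0,0)$. Put $C_u=\bigwedge_tV_{t,u}^{(t)}$, so that $C_0\in\cN$. By \eqref{proj}, the generator is the projection to $X$ of $C_0\wedge\bigwedge_{u\ge1}C_u^K\in\cN\vee\cI(K)$.
\end{proof}

The next lemma plays the role of the Gowers--Cauchy--Schwarz inequality.

\begin{lemma}\label{lift}
Let $(X',\Gamma')\to(X,\Gamma)$ be an extension and $\bL'$ a tuple of central subgroups of $\Gamma'$ with image $\bL$. Then projection to $X$ maps $\cZ_{\bL'}(X')$ into $\cZ_\bL(X)$.
\end{lemma}

\begin{proof}
Call a pair $A\le B$ in $\cB(X)$ \emph{$\bL$-tight} if, for all finite $F\subset\N_0^s$ and all $\gamma_t\in\Gamma$,
\[
\bigwedge_{t\in F}(\gamma_tB)^{(t)}\ne0\quad\Longrightarrow\quad\bigwedge_{t\in F}(\gamma_tA)^{(t)}\ne0\qquad\text{in }\cB(X_\bL).
\]

\noindent\textbf{Claim.} In any flow, if $(A,B)$ is $\bL$-tight and $I_l\in\cI(L_l)$, then $B\wedge I_1\wedge\dots\wedge I_s\ne0$ implies $A\wedge I_1\wedge\dots\wedge I_s\ne0$.

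We use induction on $s$, the case $s=0$ being trivial. Put $L=L_s$ and $I'=I_1\wedge\dots\wedge I_{s-1}$. Fix $\gamma_0,\dots,\gamma_m\in\Gamma$, and for $C\in\cB(X)$ let
\[
\widetilde C=\bigwedge_{u=0}^m(\gamma_uC)^{(u)}\in\cB(X_{(L)}).
\]
This operation preserves meets, and $\widetilde C\ne0$ if and only if $\bigwedge_u\gamma_uC^L\ne0$. For $l<s$ the element $\widetilde I_l$ is $L_l$-invariant. The pair $(\widetilde A,\widetilde B)$ is $(L_1,\dots,L_{s-1})$-tight, because $(X_{(L)})_{(L_1,\dots,L_{s-1})}=X_\bL$ and translating $\widetilde C$ only changes the $\gamma_u$. By the inductive hypothesis in $X_{(L)}$,
\[
\bigwedge_u\gamma_u(B\wedge I')^L\ne0\quad\Longrightarrow\quad\bigwedge_u\gamma_u(A\wedge I')^L\ne0 .
\]
Lemma \ref{cover}(2) gives $(A\wedge I')^L=(B\wedge I')^L$. Since $I_s$ is $L$-invariant, the claim follows.

Now put $\cZ=\cZ_\bL(X)$. Replace $X'$ by $X'_{\bL'}$ and $\bL'$ by the face groups. By Lemmas \ref{magic}(1) and \ref{gen}, it then suffices to show that $I^X\in\cZ$ when $I=I_1\wedge\dots\wedge I_s$ with $I_l\in\cI(L_l')$.

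Let $V=\neg I^X$. The pair $(V,V^\cZ)$ is $\bL$-tight. Indeed, all coordinates of $X_\bL$ play the same role, so the projection to any one of them of a cylinder in the others lies in $\cZ$. We may therefore replace $\gamma_tV^\cZ$ by $\gamma_tV$ one coordinate at a time. By the non-vanishing criterion for cylinders, the pair is also $\bL'$-tight in $X'$. Since $V\wedge I=0$, the claim gives $V^\cZ\wedge I=0$. Thus $V^\cZ=V$, and $I^X\in\cZ$.
\end{proof}

In a $G$-flow, box algebras of subgroups of $G$ are those of their images in $\Gamma$. We will deduce Theorem \ref{thmB} from the following result.

\begin{theorem}\label{strong}
Let $X$ be a $G$-flow and $p_0,\dots,p_d\in\cP$. Let $\cZ_*$ be generated by the algebras $\cZ_\bL(X)$ for which every entry of $\bL$ is a subgroup of $G$ containing a finite-index subgroup of some $G(p_i-p_j)$, $i\ne j$. Then for all $V_0,\dots,V_d\in\cB(X)$, every dual set $D^i$ lies in $\cZ_*$.
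\end{theorem}

\subsection{The first step: arbitrary directions}\

An index $i$ of a family is \emph{isolated} if $p_i-p_j$ is non-constant for all $j\ne i$.

\begin{prop}\label{pet}
Let $X$ be a $G$-flow, and let $\cZ$ be generated by the algebras $\cZ_{(\Z v_1,\dots,\Z v_s)}(X)$ with $s\ge0$ and $v_l\in G\setminus\{0\}$. If $i$ is isolated, then $D^i\in\cZ$.
\end{prop}

\begin{proof}
A family with one member is trivial. Otherwise, let $\delta=\max_j\deg(p_i-p_j)$. Subtract from the family a member attaining this maximum, and merge the members that become constant. We obtain a \emph{normalized} family: $p_0=0$, the other members are non-constant, and $\delta=\deg p_i\ge\deg p_j$ for all $j$. We use induction on the weight of a normalized family.

\medskip
\noindent\textbf{Case 1: $\delta=1$.} Subtract $p_i$ and absorb the constant terms into the $V_j$. Then $p_j(n)=nv_j$, with $v_i=0$ and $v_j\ne0$ for $j\ne i$. Let $E=\{(T_{nv_j})_j:n\in\Z\}$. By \eqref{proj}, $D^i$ is the projection of $\bigwedge_{j\ne i}V_j^{(j)}$ to the $i$-th coordinate of the flow $X_E$. The central subgroup
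\[
\{(T_{-nv_j},(T_{nv_l})_l):n\in\Z\}\le\Gamma\times E
\]
fixes the $j$-th coordinate and acts on the $i$-th as $\Z v_j$. So $D^i\in\cZ$ by Lemma \ref{lift}.

\medskip
\noindent\textbf{Case 2: $\delta\ge2$.} Put $V_i'=V_i^\cZ$ and $V_j'=V_j$ for $j\ne i$. Let $D\le D'$ be the dual sets at the index $0$ for $(V_j)$ and $(V_j')$. By \eqref{control}, it suffices to prove that $D=D'$. We use Lemma \ref{cover}(2). Let $F\subset\Gamma$ be finite and non-empty, with $\bigwedge_{\gamma\in F}\gamma D'\ne0$.

Since $\deg p_i\ge2$, for each $j$ there is at most one $u\in\Z$ such that $p_i(\cdot+u)-p_j$ is constant. Non-empty return sets are infinite. We can therefore choose integers $h_\gamma$ one after another so that
\[
\bigwedge_{\gamma\in F}\ \bigwedge_{j\ne0}T_{-p_j(h_\gamma)}\gamma V_j'\ne0
\]
and no difference $h_\gamma-h_{\gamma'}$ with $\gamma\ne\gamma'$ is one of these exceptional values $u$. The new family
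\[
\big(p_j(\cdot+h_\gamma),\,\gamma V_j'\big),\qquad j\ne0,\ \gamma\in F,
\]
has a non-empty return set, and each index $(i,\gamma)$ is isolated in it.

For each such index the new family either has one member or has a normalization of smaller weight. To see this, suppose first that some $p_j$, $j\ne0$, has a leading term different from that of $p_i$. We can choose such a $p_j$ of least degree among all the non-constant members. Subtracting $p_j(\cdot+h_\gamma)$ leaves the member $(i,\gamma)$ with the maximal degree $\delta$, and Lemma \ref{weight} applies. If there is no such $p_j$, then all differences in the new family have degree less than $\delta$, and any normalization will do.

By induction and \eqref{control}, we may replace $\gamma V_i'=(\gamma V_i)^\cZ$ by $\gamma V_i$ for one $\gamma$ at a time, and the return set stays non-empty. This gives $\bigwedge_{\gamma\in F}\gamma D\ne0$, as required.
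\end{proof}

For $K\le G$ put $K^*=G\cap\Q K$. For a tuple $\bL$ of central subgroups, let
\[
\cZ_\bL^{>K}(X)=\bigvee_\bM\cZ_{(\bL,\bM)}(X),
\]
where $\bM$ runs over all tuples of subgroups of $G$ whose ranks exceed that of $K$. This family is directed, so by Lemma \ref{gen}, Lemma \ref{lift} also holds for these algebras whenever the extension respects the action of $G$.

\begin{cor}\label{modK}
Suppose that $K\le G$ acts trivially on the $G$-flow $X$. Let $(p_j,V_j)$ be a finite family. Let $\cA$ be an algebra containing $V_j$ whenever $p_j$ is constant modulo $K^*$. Then
\[
\bigvee_n\bigwedge_jT_{-p_j(n)}V_j\in\cA\vee\cZ_\emptyset^{>K}(X).
\]
\end{cor}

\begin{proof}
Write $G=K^*\oplus G'$ and choose $Q\ge1$ with $QK^*\subset K$. Fix $b\in\Z$. The polynomial $p_j(b+Qn)-p_j(b)$ has coefficients in $QG$, so it acts in the same way as its $G'$-component. That component is zero if $p_j$ is constant modulo $K^*$, and non-constant otherwise. So the join over $b+Q\Z$ is the meet of an element of $\cA$ with a dual set, at an isolated index, of a family in $G'[n]$. Apply Proposition \ref{pet} to $G'$. For $v\in G'\setminus\{0\}$, the group $K+\Z v$ acts as $\Z v$ does and has larger rank than $K$.
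\end{proof}

\subsection{The second step: raising the rank}\

\begin{prop}\label{smooth}
Let $X$ be a $G$-flow, $K\le G$, and $\bL$ a tuple of subgroups of $G$. Suppose that $p_0=0$ and that none of $p_1,\dots,p_d$ is constant modulo $K^*$. If $V_1,\dots,V_d\in\cZ_{(\bL,K)}(X)$, then $D^0\in\cZ_\bL^{>K}(X)$.
\end{prop}

\begin{proof}
\textbf{Step 1: splitting the sets.} Let $X'=X_\bL$, with $G$ acting diagonally and with face groups $\bL'=(L_1',\dots,L_s')$. Put $\cA=\cZ_{\bL'}^{>K}(X')$. By Lemma \ref{lift} it suffices to show that $D^0\in\cA$. By Lemma \ref{magic}, each $V_j$ belongs to
\[
\mathcal C=\cI(K)\vee\cI(L_1')\vee\dots\vee\cI(L_s')\subset\cB(X').
\]
Dual sets distribute over joins. By Lemma \ref{gen}, it is thus enough to show that $D=D^0$ lies in $\cA$ when
\[
V_j=W_j\wedge I_{j,1}\wedge\dots\wedge I_{j,s},\qquad W_j\in\cI(K),\quad I_{j,l}\in\cI(L_l').
\]

\medskip
\noindent\textbf{Step 2: a reduction.} We will show that
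\begin{equation}\label{goal}
P:=(D\wedge I_0)^K\in\cA\quad\text{whenever }I_0=I_{0,1}\wedge\dots\wedge I_{0,s},\quad I_{0,l}\in\cI(L_l').
\end{equation}
This suffices. Indeed, $\neg D\in\mathcal C$ is a join of elements $W_0\wedge I_0$ with $W_0\in\cI(K)$ and $I_0$ as above. For each of them $W_0\wedge P=0$, and so
\[
W_0\wedge I_0\le I_0\wedge\neg P\le\neg D.
\]
The middle term lies in $\cA$, and therefore so does $\neg D$.

\medskip
\noindent\textbf{Step 3: passing to a flow on which $K$ acts trivially.} Replace $X'$ by the Stone space of $\cB(X')$, and let $Y$ be its factor with $\cB(Y)=\cI(K)$. By Proposition \ref{omega}, $\Omega(X')\to\Omega(Y)$ is an extension of flows, and the $L_l'$ are central in the acting group. In $\cB(\Omega(X'))$ put
\[
W=\bigwedge_{j=1}^dW_j^{(p_j)},\qquad I=\bigwedge_{l=1}^s\ \bigwedge_{j=0}^dI_{j,l}^{(p_j)} .
\]
By \eqref{proj}, the projection of $W\wedge I$ to the coordinate $0\in\cP$ is $D\wedge I_0$. Projecting further to $Y$ gives $P$. We may instead project to $\Omega(Y)$ first. Since $W\in\cB(\Omega(Y))$, this shows that $P$ is the projection to $Y$ of $W\wedge I^{\Omega(Y)}$. The $l$-th factor of $I$ is $L_l'$-invariant, so Lemma \ref{lift} gives
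\[
I^{\Omega(Y)}\in\cZ_{\bL'}(\Omega(Y)).
\]

\medskip
\noindent\textbf{Step 4: applying the first step.} Let $Y'=Y_{\bL'}$, with its algebra $\cN$ and its face groups $\bL''$. The group $K$ acts trivially on $Y'$. We have $\Omega(Y)_{\bL'}=\Omega(Y')$, since both spaces are the closure of the set of points $(e_tT_{p(n)}y)_{t,p}$. By Lemmas \ref{magic}(1) and \ref{gen}, in this space $I^{\Omega(Y)}$ is a join of cylinders
\[
\bigwedge_{q\in A}C_q^{(q)},\qquad A\subset\cP\text{ finite},\quad C_q\in\cN\subset\cB(Y').
\]
Project first to $Y'$ and then to $Y$. We see that $P$ is a join of projections to $Y$ of elements
\[
\bigvee_n\Big(\bigwedge_{j=1}^dT_{-p_j(n)}W_j\wedge\bigwedge_{q\in A}T_{-q(n)}C_q\Big)\in\cB(Y').
\]
None of $p_1,\dots,p_d$ is constant modulo $K^*$. By Corollary \ref{modK} and Lemma \ref{magic}(1), each of these elements lies in
\[
\cN\vee\cZ_\emptyset^{>K}(Y')\subset\cZ_{\bL''}^{>K}(Y').
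\]
Lemma \ref{lift} gives $P\in\cZ_{\bL'}^{>K}(Y)\subset\cA$, which is \eqref{goal}.
\end{proof}

\subsection{Proofs of Theorems \ref{strong} and \ref{thmB}}\

\begin{proof}[Proof of Theorem \ref{strong}]
We show, for every tuple $\bL$ of subgroups of $G$, that the conclusion holds when all $V_j\in\cZ_\bL(X)$. The theorem is the case $\bL=(\{0\})$, since $\cI(\{0\})=\cB(X)$. We use induction on $(n_0,\dots,n_k)$ in the lexicographic order, where $n_a$ is the number of entries of $\bL$ of rank $a$.

If each entry contains a finite-index subgroup of some $G(p_i-p_j)$, then $D^i\in\cZ_\bL(X)\subset\cZ_*$. Otherwise, after reordering, $\bL=(\bL_0,K)$, where no difference $p_i-p_j$ with $i\ne j$ is constant modulo $K^*$. Put
\[
\cA=\cZ_\bL(X)\cap\cZ_{\bL_0}^{>K}(X).
\]
By Proposition \ref{smooth}, all dual sets formed from elements of $\cZ_\bL(X)$ lie in $\cA$.

Fix $i$, and replace $V_j$ by $V_j^\cA\in\cZ_\bL(X)$ for one $j\ne i$ at a time. By \eqref{control}, for every $V_i\in\cZ_\bL(X)$ this does not change whether $R$ is empty. So the old and the new $D^i$ meet the same elements of $\cZ_\bL(X)$. Both lie in $\cZ_\bL(X)$, so they are equal.

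By Lemma \ref{gen}, each $V_j^\cA$ is a join of elements of the algebras $\cZ_{(\bL_0,\bM)}(X)$, where the entries of $\bM$ have larger rank than $K$. Hence $D^i$ is a join of dual sets, each formed from elements of one such algebra. The tuple $(\bL_0,\bM)$ precedes $\bL$ in the induction, so $D^i\in\cZ_*$.
\end{proof}

\begin{lemma}\label{topro}
Let $X$ be a minimal $G$-system. If each entry of $\bL=(L_1,\dots,L_s)$ contains a finite-index subgroup of a transitive subgroup of $G$, then $\cZ_\bL(X)\subset\cB(X_\infty)$.
\end{lemma}

\begin{proof}
Let $H\le G$ be transitive and let $L\le H$ have finite index. The finite group $H/L$ permutes transitively the atoms of every finite $H$-invariant subalgebra of $\cI(L)$. So $\cI(L)$ is finite. Hence all the $\cI(L_l)$ are finite, and some finite-index subgroup $G_0\le G$ fixes all their elements. For open $U,W$ and $g\in G_0$ we have $T_{-g}W\le W^{L_l}$, and therefore
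\begin{equation}\label{swap}
U\cap T_{-g}W\ne\emptyset\quad\Longrightarrow\quad U\cap T_{-g'}W\ne\emptyset\ \text{ for some }g'\in L_l .
\end{equation}

Let $D=\bigcup_{e\in E_0}\bigcap_{t\in F}e_t^{-1}V_t$ be the open set representing a generator \eqref{box}. Let $x\in D$ and $(x,y)\in\RP^{[\infty]}$. We claim that $y\in\overline D$. Choose $e\in E_0$ with $x\in W:=\bigcap_{t\in F}e_t^{-1}V_t$, and let $U$ be an open neighbourhood of $y$.

Among any $[G:G_0]$ elements of $G$ there is a non-empty subfamily with sum in $G_0$. So \eqref{rp}, applied with a large enough order, gives $g_1,\dots,g_s\in G_0$ such that
\[
U\cap\bigcap_{\epsilon\in\{0,1\}^s\setminus\{0\}}T_{-\epsilon\cdot g}W\ne\emptyset .
\]
For each $l$, this set has the form $U'\cap T_{-g_l}W'$ with open sets $U',W'$ that do not involve $g_l$. By \eqref{swap} we may arrange, one $l$ at a time, that $g_l\in L_l$. Let $z$ be a point of the resulting set, and put $f_t=\prod_{l:\,t_l\ne0}T_{g_l}$. Then $f\in E_0$, and $e_tf_tz\in V_t$ for all $t\in F$. So $z\in U\cap D$, which proves the claim.

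Thus $\pi^{-1}(\pi(D))\subset\overline D$. This means that $D^{X_\infty}\le D$ in $\cB(X)$, and so $D\in\cB(X_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $m$ be as in the hypothesis. Let $Q$ be a common denominator of the coefficients of all the $p_j(m+\cdot)$, and let $b$ exceed their degrees. Put
\[
\tilde p_j(t)=p_j\big(m+Q(t,t^b,\dots,t^{b^{r-1}})\big)\in G[t].
\]
Distinct monomials give distinct powers of $t$, so $G(\tilde p_i-\tilde p_j)=G(p_i-p_j)$. By Theorem \ref{strong} and Lemma \ref{topro}, all dual sets for $(\tilde p_j)$ lie in $\cB(X_\infty)$. The return set of the family $(\tilde p_j,V_j^{X_\infty})$ contains $0$. By \eqref{control}, applied to one index at a time, the return set of $(\tilde p_j,V_j)$ is non-empty.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{secC}

Here $G=\Gamma=\Z$ and $(X,T)$ is totally minimal. We use two known results. The first is statement (Top) of \cite{OQY}, which is deduced there from the connectedness theorem of that paper and from \cite{GKLMRR}.

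\begin{theorem}[Ouyang--Qiu--Ye]\label{oqy}
Suppose that $T^Q$ is minimal, $U$ is non-empty and open, and $p_1,\dots,p_d\in\Z[n]$ vanish at $0$. Then every residue class modulo $Q$ contains an $n$ with $U\cap\bigcap_jT^{-p_j(n)}U\ne\emptyset$.
\end{theorem}

If $m$ lies in a return set, we may apply this to $U=\bigcap_jT^{-p_j(m)}V_j$ and the polynomials $p_j(\cdot+m)-p_j(m)$. So \emph{every non-empty return set meets $Q\Z$ for every $Q\ge1$}.

For $w>2$, let $W$ be the product of the primes less than $w$, and let $\varphi$ be Euler's function. Put $\Lambda_{w,b}(n)=\frac{\varphi(W)}{W}\log(Wn+b)$ if $Wn+b$ is prime, and $\Lambda_{w,b}(n)=0$ otherwise. The second result follows by integration from \cite[Proposition 3.6]{FHK}, which rests on the Gowers uniformity of the primes proved by Green, Tao and Ziegler.

\begin{theorem}[Frantzikinakis--Host--Kra]\label{fhk}
Let $\mu$ be an invariant probability measure and $\phi(n)=\mu(\bigcap_jT^{-p_j(n)}V_j)$, for finitely many $p_j\in\Z[n]$ and Borel sets $V_j$. Then
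\[
\lim_{w\to\infty}\ \limsup_{N\to\infty}\ \max_{\substack{1\le b\le W\\ (b,W)=1}}
\Big|\frac1N\sum_{n=1}^N(\Lambda_{w,b}(n)-1)\,\phi(Wn+b)\Big|=0 .
\]
\end{theorem}

The point of the next lemma is that the number of triples does not depend on $w$.

\begin{lemma}\label{adm}
In \eqref{pierce}, the integers $h_i$ can be chosen so that, for every prime $\ell$, they miss a residue class modulo $\ell$.
\end{lemma}

\begin{proof}
We prove by induction on the weight that, for each $m\ge1$, the set $H=\{h_i\}$ can be chosen as follows: $H\subset\ell\Z$ for primes $\ell\le m$, and $H$ meets fewer than $\ell/m$ classes modulo $\ell$ for primes $\ell>m$. The lemma is the case $m=1$. For $A=\{0\}$ take $H=\{0\}$.

Otherwise, take $F$ from Lemma \ref{remove}, and put $m'=m|F|$ and $Q=m'!$. Since non-empty return sets meet $Q\Z$, the open set $\bigcup_{h\in Q\Z}D_h$ is dense in $D$. So the $h_\gamma$ can be chosen in $Q\Z$. Let $H'$ be given by the inductive hypothesis for $O'$ and $m'$. Then $H=\{h_\gamma:\gamma\in F\}+H'$ works for $O$. For $\ell\le m'$ we have $H\subset\ell\Z$. For $\ell>m'$, the set $H$ meets fewer than $|F|\ell/m'=\ell/m$ classes.
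\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $p_0=0$, and let $V_0,\dots,V_d$ be open sets whose return set $R$ is non-empty. We show that $R$ contains a prime. Fix an invariant probability measure $\mu$ and define $\phi$ as in Theorem \ref{fhk}. Apply Lemma \ref{adm} to the cylinder $\bigcap_jV_j^{(p_j)}$, obtaining $M$ triples. By \eqref{pierce} and the invariance of $\mu$,
\[
\sum_{i=1}^M\phi(n+h_i)\ge1\qquad\text{for all }n\in\Z .
\]
Given $w$, the Chinese remainder theorem provides $c$ such that every $c+h_i$ is coprime to $W$. Averaging over $n\in c+W\Z$, we find $b\in[1,W]$ coprime to $W$ with
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\phi(Wn+b)\ge\frac1M .
\]
For large $w$, Theorem \ref{fhk} shows that $\Lambda_{w,b}(n)\phi(Wn+b)>0$ for some $n$. Then $Wn+b$ is a prime in $R$.

Since $V_0$ was arbitrary, the open set $\bigcup_{q\text{ prime}}\bigcap_{j=1}^dT^{-p_j(q)}V_j$ is dense in the open set $\bigcup_{n\in\Z}\bigcap_{j=1}^dT^{-p_j(n)}V_j$. Their difference is therefore nowhere dense. Remove from $X$ the closures of these differences, for $V_1,\dots,V_d$ in a countable base. What remains is a dense $G_\delta$ set on which the two orbit closures agree. The last assertion of the theorem follows from Theorem \ref{qiu}.
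\end{proof}

\end{document}
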